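\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hausd}{\mathcal H}
\newcommand{\mrest}{\mathbin{\llcorner}}
\newcommand{\intd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\VarTan}{Var\,Tan}

\title{Non-unique conical and non-conical tangents\\ to stationary varifolds from convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kol\'a\v r's theorem that a stationary rectifiable $2$-varifold in $\R^4$ can have a non-conical tangent, or several conical tangents, at a point of positive finite density. Our varifold is the set of creases of one explicit convex function, weighted by the jump of the gradient. It lies in $\R^3$, and away from the origin it is a locally finite union of planar polygons.

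A variant has only conical tangents at the origin, and uncountably many of them.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General context}

A generalized minimal surface is studied near a singular point by magnifying it and passing to a limit, called a tangent. One would like the tangent to be a cone, and not to depend on the sequence of magnifications.

For a stationary varifold, the monotonicity formula shows that the \emph{mass} of a tangent is distributed conically. But a varifold also records planes. If the mass of the tangent is spread over a set of higher dimension, it need not determine those planes, and they may change with the distance from the centre. All examples below exploit this freedom.

\subsection{Known results}

Tangents are unique for stationary $1$-varifolds with density bounded away from zero \cite{AA} and for two-dimensional area-minimizing integral currents \cite{White}. For stationary $1$-varifolds the density bound can be dropped. In the plane this is due to Hirsch, who represents such a varifold by the second derivative of a convex function (we rely on the account in \cite{Liang}). Liang \cite{Liang} proved it in every codimension.

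Non-uniqueness was shown by Hutchinson and Meier \cite{HM} for a varifold that is not stationary, and by Kiselman \cite{Kiselman} for a closed positive current that is not rectifiable.

The closest work to ours is that of Kol\'a\v r \cite{Kolar}, who found examples in $\R^4$ that are both stationary and rectifiable. He alternates, in concentric shells, between two families of planes ruling the cone over the Clifford torus. Each family is approximated by a network of minimal annuli that branches infinitely often towards both ends of its shell. The multiplicities are then adjusted so that all boundary terms cancel.

\subsection{The questions and the main result}

Simon \cite[p.~243]{Simon} asked whether tangent varifolds must be conical, and Allard \cite[p.~460]{Allard} asked whether they must be unique. Kol\'a\v r's answer \cite[Theorem~1.1]{Kolar} is contained in the case $n=4$ of the following statement (see Theorems~\ref{thm:nonconical} and~\ref{thm:conical}).

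\begin{theorem}\label{thm:main}
For every $n\ge3$ there are stationary rectifiable $2$-varifolds $V$ and $W$ in $\R^n$, both of density $4$ at the origin, with the following properties. Among the tangents to $V$ at $0$ there are a non-conical varifold and two different conical ones. The tangents to $W$ at $0$ are all conical, and there are uncountably many of them.
\end{theorem}

The proof has three steps. First, the creases of a piecewise affine convex function form a stationary varifold. Second, if $|x|$ is approximated by the support functions of polyhedral globes, the limit of the creases remembers the axis of the globes. Third, a supremum of such functions passes from one globe to the next as $x\to0$. Since the supremum is convex, nothing has to be balanced where two shells meet.

The first step is classical in other languages. It is Maxwell's correspondence between polyhedral liftings and equilibrium stresses \cite{Maxwell,Rybnikov}, and the balancing condition for tropical hypersurfaces \cite[\S3.3]{MS}. It also underlies Hirsch's result. The plan of alternating two cones of equal weight in shells is Kol\'a\v r's, and maxima were used by Kiselman to build plurisubharmonic functions with several tangents. What we add is the use of the globes, which lets these ideas be combined in codimension one.

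No result from these works is needed below. We use only the weak compactness of Radon measures, and the fact that the distributional Hessian of a convex function is a Radon measure with values in positive semidefinite matrices \cite[\S6.3]{EG}.

\section{Notation and definitions}

We write $B_r$ for the open ball of radius $r\in[0,\infty]$ about the origin, and $\hat x=x/|x|$.

\subsection{Varifolds. Tangents}

A \emph{$2$-varifold} $V$ in $\R^n$ is a Radon measure on $\R^n\times G(n,2)$, and convergence means weak convergence of measures. The \emph{weight} $\mu_V$ is the projection of $V$ to $\R^n$, and $V\mrest A$ is the restriction of $V$ to $A\times G(n,2)$. The \emph{density} is
\[
\theta^2(V,x)=\lim_{r\to0}\frac{\mu_V(x+B_r)}{\pi r^2}.
\]
A countable union of planar polygons with multiplicities of locally finite total mass defines a \emph{rectifiable} varifold; we need no others. A varifold $V$ is \emph{stationary} if $\int\diver_SX(x)\intd V(x,S)=0$ for every smooth compactly supported vector field $X$.

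For $\lambda>0$ the blow-up $V^\lambda$ is given by
\[
\int\varphi\intd V^\lambda=\lambda^{-2}\int\varphi(x/\lambda,S)\intd V(x,S).
\]
The set $\VarTan_0V$ of \emph{tangents} consists of the limits of $V^{\lambda_i}$ with $\lambda_i\to0$. A varifold $C$ is \emph{conical} if $C^\lambda=C$ for all $\lambda>0$.

It suffices to prove Theorem~\ref{thm:main} for $n=3$. Indeed, the inclusion $\R^3\subset\R^n$ identifies varifolds in $\R^3$ with a closed class of varifolds in $\R^n$. This identification respects convergence, blow-ups, densities and rectifiability. It preserves stationarity because, for $x\in\R^3$ and $S\subset\R^3$, the number $\diver_SX(x)$ involves only the first three components of $X|_{\R^3}$.

From now on we work in $\R^3$. A plane $S$ has a unit normal $\nu$, unique up to sign. We define a matrix-valued measure $N_V$ on $\R^3$ by
\[
\int\varphi\intd N_V=\int\varphi(x)\,\nu\otimes\nu\intd V(x,S).
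\]
Its trace is $\mu_V$, and it depends continuously on $V$.

\subsection{The varifold of a convex function}

Call a Lipschitz convex function $f\colon\R^3\to\R$ \emph{polyhedral} if near every $x\ne0$ it is the maximum of finitely many affine functions. A neighbourhood of such a point is tiled by finitely many convex polyhedra on which $f$ is affine. A \emph{wall} is a two-dimensional intersection of two tiles on which $f$ has different gradients $v$ and $w$. Let $V_f$ be the union of the walls, each taken with multiplicity $|v-w|$.

On an open set, $V_f$ depends only on $\nabla f$ in that set. Moreover, $V_{cf}=cV_f$ for $c>0$, and
\begin{equation}\label{eq:scaling}
(V_f)^\lambda=V_{f^\lambda},\qquad\text{where } f^\lambda(x)=f(\lambda x)/\lambda .
\end{equation}

\begin{lemma}\label{l:convex}
1. If $f$ is polyhedral, then $V_f$ is a stationary rectifiable varifold with $N_{V_f}=D^2f$ and $\mu_{V_f}=\Delta f$.

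2. If polyhedral functions $f_i$ converge locally uniformly to $|x|$, then every subsequence of $V_{f_i}$ has a convergent subsequence. Every limit $T$ satisfies
\begin{equation}\label{eq:limit}
N_T=(I-\hat x\otimes\hat x)\frac{\mathrm dx}{|x|},\qquad \mu_T=\frac{2\intd x}{|x|}.
\end{equation}
\end{lemma}

\begin{proof}
1. Away from the origin, $\nabla f$ is piecewise constant. At a wall, $v-w$ is normal to the wall because $f$ is continuous, and it points into the tile with gradient $v$ because $f$ is convex. By the divergence theorem, the wall contributes $|v-w|\,\nu\otimes\nu\,\Hausd^2$ to $D^2f$. Thus $N_{V_f}=D^2f$ on $\R^3\setminus\{0\}$.

Let $\zeta\ge0$ be a smooth function supported in $B_{2r}$, with $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le2/r$. Then $\Delta f(B_r)\le-\int\nabla f\cdot\nabla\zeta\intd x=O(r^2)$. So $\Delta f$, and with it $D^2f$, has no atom at $0$. Hence $N_{V_f}=D^2f$ on all of $\R^3$, and $\mu_{V_f}=\Delta f$ is locally finite.

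Since $\diver_SX=\diver X-\sum_{j,l}\nu_j\nu_l\,\partial_jX_l$, we obtain
\[
\int\diver_SX\intd V_f
=\int f\,\Bigl(\Delta\diver X-\sum_{j,l}\partial_j\partial_l\partial_jX_l\Bigr)\intd x=0 .
\]

2. As distributions, $N_{V_{f_i}}=D^2f_i\to D^2|x|$, which is the first measure in \eqref{eq:limit}. The traces $\mu_{V_{f_i}}$ are non-negative, so they are uniformly bounded on compact sets. Weak compactness and the continuity of $V\mapsto N_V$ finish the proof.
\end{proof}

\section{The non-rectifiable cones}

We first describe the conical tangents. Let $a$ be a unit vector, thought of as the axis of a globe. For $x\notin\R a$, the unit vectors
\[
p_a(x)=\frac{a\times x}{|a\times x|},\qquad m_a(x)=p_a(x)\times\hat x
\]
are tangent to the parallel and to the meridian through $\hat x$. Define a varifold $C_a$ by
\begin{equation}\label{eq:Ca}
\int\varphi\intd C_a=\int_{\R^3}\Bigl(\varphi\bigl(x,p_a(x)^\perp\bigr)+\varphi\bigl(x,m_a(x)^\perp\bigr)\Bigr)\frac{\mathrm dx}{|x|}.
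\end{equation}
A change of variables shows that $C_a$ is conical. Its weight does not depend on $a$, but its planes do.

\begin{lemma}\label{l:differ}
If $a'\ne\pm a$, then $C_a\mrest U\ne C_{a'}\mrest U$ for every non-empty open set $U$.
\end{lemma}

\begin{proof}
The plane $p_a(x)^\perp$ contains $a$, so $C_a\mrest U$ gives positive mass to the planes containing $a$. On the other hand, $p_{a'}(x)^\perp$ or $m_{a'}(x)^\perp$ contains $a$ only if
\[
a\cdot(a'\times x)=0\qquad\text{or}\qquad(a\cdot x)(a'\cdot x)-(a\cdot a')|x|^2=0 .
\]
Neither polynomial vanishes identically, so $C_{a'}$ gives those planes no mass.
\end{proof}

Now take spherical coordinates $\omega(\alpha,\beta)$ on the unit sphere, with axis $a$, polar angle $\alpha\in[0,\pi]$ and longitude $\beta$. The zero meridian may be chosen arbitrarily. For an integer $q\ge2$ let
\[
E_{q,a}=\Bigl\{\omega(\alpha,\beta):\alpha,\beta\in\tfrac\pi q\mathbb Z\Bigr\},
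\qquad
g_{q,a}(x)=\max_{v\in E_{q,a}}v\cdot x .
\]
The function $g_{q,a}$ is polyhedral, $1$-Lipschitz and positively homogeneous, so $V_{g_{q,a}}$ is conical by \eqref{eq:scaling}. Since $v\cdot\hat x=1-\frac12|v-\hat x|^2$, the maximum is attained exactly at the grid points nearest to $\hat x$. These lie within $\pi/q$ of $\hat x$, whence
\begin{equation}\label{eq:approx}
(1-5q^{-2})\,|x|\le g_{q,a}(x)\le|x| .
\end{equation}

\begin{lemma}\label{l:globe}
If $q_i\to\infty$ and $a_i\to a$, then $V_{g_{q_i,a_i}}\to C_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:approx} and Lemma~\ref{l:convex}, it is enough to show that every subsequential limit $T$ equals $C_a$.

Fix a compact set $K$ disjoint from $\R a$, let $i$ be large, and use the coordinates with axis $a_i$. Let $x\in K$ lie on a wall with gradients $v=\omega(\alpha,\beta)$ and $w=\omega(\alpha',\beta')$. Both are grid points nearest to $\hat x=\omega(\alpha_0,\beta_0)$, so neither is a pole. Three points of a sphere are never collinear. Hence, after discarding finitely many lines, we may assume that there is no third nearest point. The formula
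\[
\omega(\alpha,\beta)\cdot\hat x=\cos\alpha\cos\alpha_0+\sin\alpha\sin\alpha_0\cos(\beta-\beta_0)
\]
shows that both $\beta$ and $\beta'$ maximize $\cos(\,\cdot-\beta_0)$ among the longitudes of the grid. So $\omega(\alpha,\beta')$ is also a nearest point, and it must be $v$ or $w$.

Thus the normal $v-w$ to the wall is a chord of a meridian or of a parallel, with both ends within $\pi/q_i$ of $\hat x$. As $i\to\infty$, the distance of the unit normal from $\{\pm p_a(x),\pm m_a(x)\}$ therefore tends to zero, uniformly for such $x\in K$.

It follows that, off the axis, $T$ is carried by the pairs $(x,p_a(x)^\perp)$ and $(x,m_a(x)^\perp)$. By \eqref{eq:limit}, $\mu_T$ is absolutely continuous. So $T$ has the form \eqref{eq:Ca}, with some coefficients $s(x)$ and $t(x)$ in front of the two terms. The formula for $N_T$ in \eqref{eq:limit} now reads
\[
s\,p_a\otimes p_a+t\,m_a\otimes m_a=I-\hat x\otimes\hat x=p_a\otimes p_a+m_a\otimes m_a .
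\]
Hence $s=t=1$ almost everywhere.
\end{proof}

\section{The rectifiable varifold}\label{s:rect}

The idea is seen in the radial function $\sup_k\bigl((1+2^{-k})|x|-b_k\bigr)$. For suitable $b_k\downarrow0$, its $k$-th term is the largest one between two prescribed radii $r_k$ and $r_{k-1}$. This remains nearly true when $|x|$ is replaced in the $k$-th term by a fine approximation, and each approximation may have its own axis.

Let $a_1,a_2,\dots$ be any unit vectors. Put
\[
r_k=\frac1{k!},\qquad b_k=\sum_{j\ge k}2^{-j-1}r_j,\qquad g_k=g_{2^{k+2},\,a_k},
\]
and define
\begin{equation}\label{eq:f}
u_k=(1+2^{-k})\,g_k-b_k,\qquad f=\sup_{k\ge1}u_k .
\end{equation}
Let $r_k^\pm=r_k/(1\mp2^{-k})$. Both sequences decrease to zero, and $r_k^\pm/r_k\to1$. For $k\ge3$ consider the shell
\[
A_k=\{x: r_k^+<|x|<r_{k-1}^-\}.
\]

\begin{lemma}\label{l:glue}
The function $f$ is polyhedral, $f=u_k$ on $A_k$, and $f^\lambda\to|x|$ locally uniformly as $\lambda\to0$.
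\end{lemma}

\begin{proof}
Each $u_k$ is convex, $\frac32$-Lipschitz and at most $\frac32|x|$, so the same holds for $f$. By \eqref{eq:approx},
\[
0\le(1+2^{-k})\bigl(|x|-g_k(x)\bigr)\le\tfrac12\,4^{-k}|x| .
\]
Using this for $k$ and $k+1$, together with $b_k-b_{k+1}=2^{-k-1}r_k$, we get
\[
\bigl|\,2^{k+1}\bigl(u_k(x)-u_{k+1}(x)\bigr)-(|x|-r_k)\bigr|\le2^{-k}|x| .
\]
Thus $u_k\ge u_{k+1}$ where $|x|\ge r_k^+$, and $u_k\le u_{k+1}$ where $|x|\le r_k^-$. Since the radii decrease,
\[
f=\max_{j\le k}u_j\quad\text{for }|x|\ge r_k^+,
\qquad
f=\sup_{j\ge k}u_j\quad\text{for }|x|\le r_{k-1}^- .
\]
The first identity shows that $f$ is polyhedral, and the two together give $f=u_k$ on $A_k$. The second gives $f(x)\le(1+2^{-k})|x|$ for $|x|\le r_{k-1}^-$. As $f(x)\ge\lim_ju_j(x)=|x|$ everywhere, the last assertion follows.
\end{proof}

\begin{lemma}\label{l:tangents}
The varifold $V=V_f$ is stationary and rectifiable, and $\theta^2(V,0)=4$. Suppose that $\lambda_i\to0$ and $k_i\to\infty$ satisfy
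\begin{equation}\label{eq:scales}
\frac{r_{k_i+1}}{\lambda_i}\to0,\quad
\frac{r_{k_i}}{\lambda_i}\to\rho\in[0,\infty],\quad
\frac{r_{k_i-1}}{\lambda_i}\to\infty,\quad
a_{k_i}\to a,\quad a_{k_i+1}\to a' .
\end{equation}
Then
\begin{equation}\label{eq:tangent}
V^{\lambda_i}\to C_{a'}\mrest B_\rho+C_a\mrest(\R^3\setminus B_\rho).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:glue} and \eqref{eq:scaling}, the first part of Lemma~\ref{l:convex} applies to $V$, and the second to every sequence of its blow-ups with $\lambda\to0$. In particular,
\[
\lambda^{-2}\mu_V(B_\lambda)=\mu_{V^\lambda}(B_1)\to\int_{B_1}\frac{2\intd x}{|x|}=4\pi .
\]

Let $T$ be a subsequential limit of $V^{\lambda_i}$. A compact subset of $\{|x|>\rho\}$ lies in $\lambda_i^{-1}A_{k_i}$ for large $i$. On that shell, $V^{\lambda_i}$ coincides with the conical varifold $(1+2^{-k_i})V_{g_{k_i}}$. So $T=C_a$ on $\{|x|>\rho\}$ by Lemma~\ref{l:globe}. The same argument with $A_{k_i+1}$ gives $T=C_{a'}$ on $\{0<|x|<\rho\}$. By \eqref{eq:limit}, the origin and the sphere $\{|x|=\rho\}$ carry no mass. This proves \eqref{eq:tangent}.
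\end{proof}

\section{Two variants of the main result}

It remains to choose the axes.

\begin{theorem}\label{thm:nonconical}
Let $a\perp a'$ be unit vectors, and let $a_k=a$ for even $k$ and $a_k=a'$ for odd $k$. Then the stationary rectifiable varifold $V_f$, of density $4$ at the origin, has there a non-conical tangent and two different conical tangents.
\end{theorem}

\begin{proof}
Lemma~\ref{l:tangents} with $k_i=2i$ and $\lambda_i=r_{k_i}$ gives the tangent
\[
T=C_{a'}\mrest B_1+C_a\mrest(\R^3\setminus B_1).
\]
On $\{1<|x|<2\}$ we have $T=C_a$ and $T^{1/2}=C_{a'}$. By Lemma~\ref{l:differ}, $T$ is not conical.

Next take $\lambda_i=\sqrt{r_{k_i}r_{k_i-1}}$, so that \eqref{eq:scales} holds with $\rho=0$. The choices $k_i=2i$ and $k_i=2i+1$ give the conical tangents $C_a$ and $C_{a'}$, which differ by Lemma~\ref{l:differ}.
\end{proof}

This already contains both assertions of Kol\'a\v r's theorem. In a footnote to the proof of \cite[Theorem~5.2]{Kolar}, he suggests that a slowly changing family of directions should give a non-unique tangent at a point where \emph{all} tangents are conical. In our setting this takes a few lines.

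\begin{theorem}\label{thm:conical}
Let $a_k=(\cos\log k,\sin\log k,0)$, and let $\Gamma$ be the unit circle in $\R^2\times\{0\}$. Then the stationary rectifiable varifold $V_f$, of density $4$ at the origin, satisfies
\[
\VarTan_0V_f=\{C_a:a\in\Gamma\}.
\]
This set is uncountable and consists of conical varifolds.
\end{theorem}

\begin{proof}
Given $\lambda_i\to0$, choose $k_i$ with
$\sqrt{r_{k_i+1}r_{k_i}}<\lambda_i\le\sqrt{r_{k_i}r_{k_i-1}}$.
Then \eqref{eq:scales} holds along a subsequence. Since $|a_{k+1}-a_k|\to0$, we have $a'=a\in\Gamma$, and the limit in \eqref{eq:tangent} is $C_a$.

Conversely, every $a\in\Gamma$ is the limit of a subsequence $a_{k_i}$, and $\lambda_i=r_{k_i}$ then gives the tangent $C_a$. Uncountability follows from Lemma~\ref{l:differ}.
\end{proof}

\begin{remark}
In both examples, every point of $\spt\mu_{V_f}$ other than the origin lies on one of a locally finite family of closed walls. So the density is positive at every point of the support. This settles the question, left open in \cite[Section~4.3]{Kolar}, whether points of zero density can be avoided.

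The multiplicities do tend to zero at the origin. For a non-conical tangent this cannot be helped, since a positive lower bound on the density forces tangents to be conical \cite[\S42]{Simon}. In particular, our examples say nothing about integral varifolds.
\end{remark}

\end{document}
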